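\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\gm}{\mathfrak{g}}
\newcommand{\pa}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\les}{\lesssim}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\rot}{\mathrm{rot}}
\def\<{\langle}\def\>{\rangle}

\title[Blow up above the Strauss exponent]{Blow up above the Strauss exponent for small-amplitude semilinear wave equations on asymptotically static space-times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
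We consider the real scalar equation $\pa_t^2u-\Delta_\gm u=|u|^p$ in three space dimensions. The metric is smooth, Euclidean outside a ball, and has an integrable time derivative. When local energy estimates hold, small solutions are known to be global for $p>1+\sqrt2$. We show that trapping can destroy this: for every $2<p<3$, arbitrarily small data blow up on an arbitrarily small, decaying perturbation of one fixed static metric. The range is sharp up to the endpoint, since for $3<p\le5$ small solutions are global on every metric of this class.
\end{abstract}

\maketitle

\section{Introduction}

Let $\gm=\gm(t)$, $t\ge0$, be a smooth family of Riemannian metrics on $\R^3$, uniformly equivalent to the Euclidean metric $\gm_0$. We call $\gm$ \emph{asymptotically static} if
\begin{equation}\label{g1}
\gm(t)=\gm_0\ \text{ for }|x|\ge3,\qquad dv:=dv_{\gm(t)}\ \text{ does not depend on }t,
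\end{equation}
and, for every multi-index $\be$,
\begin{equation}\label{g2}
\int_0^\infty\|\pa_{t,x}^\be\pa_t\gm(t)\|_{L^\infty}\,dt<\infty .
\end{equation}
Then $\gm(t)$ converges smoothly to a metric $\gm_\infty$. The operator $\pa_t^2-\Delta_\gm$ is the wave operator of $-dt^2+\gm$, and linear waves have uniformly bounded energy. Nothing is assumed about the geodesics.

We study real solutions of
\begin{equation}\label{nlw}
\begin{cases}
\pa_t^2u-\Delta_\gm u=|u|^p,\\
u(0)=u_0,\quad \pa_tu(0)=u_1,
\end{cases}
\end{equation}
with $p>2$ and with data that are small in the exponentially weighted norm
$$\|(u_0,u_1)\|_X=\|e^{\<x\>/2}u_0\|_{H^3}+\|e^{\<x\>/2}u_1\|_{H^2}.$$

We first recall what is known. For $\gm=\gm_0$, John \cite{John} proved that small solutions are global for $p>p_S=1+\sqrt2$ and blow up for $p<p_S$. Schaeffer \cite{Sch} proved blow up at $p_S$. This is the three dimensional case of the Strauss conjecture; see \cite{GLS} for higher dimensions.

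The existence part has been extended to non-trapping obstacles \cite{HMSSZ}, to non-trapping asymptotically Euclidean manifolds \cite{SW,WY}, and to slowly rotating Kerr black holes \cite{LMSTW}. Metcalfe and Wang \cite{MW} proved it on general time dependent, asymptotically flat space-times, under two hypotheses: a uniform energy bound and a weak local energy estimate. Smallness in $X$ suffices for their theorem.

The blow up part on asymptotically Euclidean manifolds was studied by Liu and Wang \cite{LW1,LW2}. In \cite{LW2} they record the expectation that the Euclidean critical powers persist on asymptotically flat backgrounds, at least under a geometric condition such as non-trapping.

Whether such a condition is needed for \eqref{nlw} is a natural question. With stable trapping, linear waves decay only logarithmically \cite{Burq,Keir}, and Keir \cite{Keir} suggested that this leads to nonlinear instability. Turbulent behavior on stably trapping backgrounds is studied in \cite{BCPS,KM}. We know of no published example in the class above for which the critical power of \eqref{nlw} exceeds $p_S$.

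Our main result provides such examples.

\begin{thm}\label{main}
There is a smooth metric $\gm_\infty$ on $\R^3$, Euclidean for $|x|\ge1$, with the following property. Let $2<p<3$, $m\in\mathbb N$ and $\de>0$. Then there are an asymptotically static metric $\gm$ and $\kappa>0$ such that
\begin{equation}\label{small}
\sum_{|\be|\le m}\int_0^\infty\|\pa^\be\pa_t\gm\|_{L^\infty}dt\le\de,\qquad
|\pa^\be(\gm-\gm_\infty)|\le C_\be\<t\>^{-\kappa}\ \text{ for all }\be,
\end{equation}
and there is a sequence of data in $C_0^\infty\times C_0^\infty$, with $X$-norms $\ep_k\to0$, whose solutions to \eqref{nlw} blow up in finite time. Their lifespans satisfy
\begin{equation}\label{life}
T_k\le\ep_k^{-\frac{p(p-1)}{3-p}-\de}.
\end{equation}
\end{thm}

Thus the Strauss conjecture fails, for the model equation itself, on a smooth space-time which is Minkowskian outside a cylinder and has bounded energy. In particular, the local energy hypothesis cannot be removed from \cite{MW}.

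The next result shows that $3$ cannot be replaced by a larger number.

\begin{thm}\label{global}
Let $3<p\le5$, and let $\gm$ be any asymptotically static metric. Then \eqref{nlw} has a global solution for all data that are sufficiently small in $X$.
\end{thm}

\begin{coro}\label{cor}
There is an asymptotically static metric for which \eqref{nlw} has small data global existence for all $p\in(3,5]$, and for no rational $p\in(2,3)$.
\end{coro}

\begin{rem}
The time dependence alone does not cause the blow up. A small perturbation \eqref{small} of a non-trapping metric retains the local energy estimates \cite{MST}, so that \cite{MW} applies to it.
\end{rem}

\begin{rem}
Our proof does use the time dependence, and we do not prove blow up for an exactly static metric. The data in Theorem \ref{main} are specially chosen, and they are not multiples of a single pair. The case $p=3$ is left open.
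\end{rem}

The mechanism behind Theorem \ref{main} is as follows. A trapped wave keeps $\int|u|^p$ constant in time, so from far away it looks like a static charge $Q>0$. Its field $Q/|x|$ exceeds the scale invariant size $|x|^{-2/(p-1)}$ at distance $Q^{-(p-1)/(3-p)}$. For an externally imposed static source, Zhang \cite{Zhang} showed that the critical power is indeed $3$.

The difficulty is that the solution must supply this source itself. A trapped wave of amplitude $a$ feels its own nonlinearity after time $a^{-(p-1)}$, and it has to survive for a power of that time which tends to infinity as $p\to3$. Linear quasimodes do not reach such times, and $|u|^p$ is too rough for normal forms of high order. We therefore construct exact solutions, in three steps.
\begin{enumerate}
\item We find exact rotating waves near a closed geodesic. An arithmetic choice of frequency removes all small divisors.
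\item The nonlinear far field scatters back toward the trapped region. We cancel this disturbance exactly by a small change of the metric. Since the far field is monotone in time, the change has small total variation.
\item We show that the resulting solution cannot be continued for long, whatever the trapped wave does afterwards.
\end{enumerate}

Several ingredients have earlier sources. Rotating waves on discs and balls were studied by K\"ubler and Weth \cite{KW}, and K\"ubler \cite{Ku} used special angular velocities to obtain a spectral gap. Time periodic waves on $\mathbb S^3$ in Hopf coordinates appear in \cite{CS,BLS}. Choosing a metric to make a given form harmonic goes back to Calabi \cite{Cal}, and Tao \cite{Tao} fitted a wave system to a prescribed solution. The test function estimate of Section \ref{sec5} is that of \cite{PV}.

Section \ref{sec2} contains the existence theory and the proof of Theorem \ref{global}. Sections \ref{sec3}, \ref{sec4} and \ref{sec5} carry out the three steps above.

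We use the following notation: $r=|x|$, $B_R=\{r<R\}$, $u[t]=(u(t),\pa_tu(t))$, and
$$\al=\frac2{p-1},\qquad\text{so that}\quad\al p=\al+2=2p'.$$
The flat wave operator is $\Box$, and $E$ is its retarded inverse. The operator $E$ preserves positivity. If $|F(t,x)|\le f(x)$, then $|EF|$ is bounded by the Newtonian potential of $f$.

For a smooth function on $I\times D$, with $I$ a time interval, we write $f=\OO(\sigma)$ if
$$\|\pa^\be f\|_{L^\infty_{t,x}}+\|\pa^\be\pa_tf\|_{L^1_tL^\infty_x}\le C_\be\,\sigma\quad\text{for all }\be,$$
with constants independent of $I$. By Sobolev's inequality, on a fixed bounded smooth domain it suffices to check this with $L^1_{t,x}$ in place of $L^1_tL^\infty_x$. For small $\sigma$, this class is preserved by products and by composition with smooth functions that vanish at zero.

\section{Local well-posedness and global existence}\label{sec2}

\subsection{Local well-posedness}\label{lwp}
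Since $p>2$, the nonlinearity is $C^2$, and
$$\|e^{\<x\>/2}|u|^p\|_{H^2}\les\|u\|_{H^3}^{p-1}\|e^{\<x\>/2}u\|_{H^2}.$$
Conjugation by the weight produces only bounded lower order terms. Energy estimates therefore give the following standard facts.

Data in $X$ determine a unique maximal solution with $u[\cdot]\in C([0,T_*);X)$, and $u$ is unbounded if $T_*<\infty$. On compact subintervals of $[0,T_*)$, solutions with nearby data exist and are uniformly close to $u$. Finally, for fixed $T$, sufficiently small data at any $t_0\in[0,T]$ give a solution on $[0,T]$ with $\|u[t]\|_X\le C_T\|u[t_0]\|_X$.

\subsection{Proof of Theorem \ref{global}}
Let the data have norm $\ep$, and let $T<T_*$. Set $M_1=\sup_{t\le T}\|\pa u(t)\|_{L^2}$. We have the energy identity
$$\frac d{dt}\int\Big(\frac{u_t^2+g^{jk}\pa_ju\pa_ku}2-\frac{|u|^pu}{p+1}\Big)dv=\frac12\int\pa_tg^{jk}\,\pa_ju\pa_ku\,dv .$$
By \eqref{g2} and Gronwall's inequality,
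\begin{equation}\label{en}
M_1^2\les\ep^2+\sup_{t\le T}\int|u|^{p+1}dv .
\end{equation}
We claim that $M_1\les\ep$. For $p=5$ this follows from Sobolev's inequality and continuity in $T$.

Now let $3<p<5$. Put $q=p$ if $p<4$, and otherwise take $q<4$ close to $4$. Then
$$1+\eta:=(q-2)\frac{6-p}{6-q}>1 .$$
Fix $\sigma>0$ with $(1+\sigma)(q-2)<2$. Let $w=(1-\chi)u$, where $\chi\in C_0^\infty(B_4)$ equals $1$ on $B_3$. For dyadic $\la\ge1$, let $S_\la$ be convolution with $\la^3\varphi(\la x)$, where $0\le\varphi\in C_0^\infty(B_1)$ and $\int\varphi=1$. Define
$$M_2=\sup_{\la\ge1,\ t\le T,\ x}\la^{-1-\sigma}\<x\>|S_\la w(t,x)|,\qquad M=M_1+M_2 .$$
The quantity $M$ is continuous in $T$, and $M\les\ep$ for $T=0$. Assume that $M\le1$.

Write $w=S_1w+w^h$, where $w^h=\sum_{\la\ge2}w_\la$ and $w_\la=(S_\la-S_{\la/2})w$. Then $\|w_\la\|_{L^2}\les M/\la$ and $\|w^h\|_{L^2\cap L^6}\les M$. On $A_R=\{R\le\<x\><2R\}$,
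$$\int_{A_R}|w_\la|^q\les M^q\la^{-2}\big(\la^{1+\sigma}/R\big)^{q-2}.$$
Summing in $\la$ and interpolating with $L^6$ gives $\int_{A_R}|w^h|^p\les M^pR^{-1-\eta}$. Since $|S_1w|\le M\<x\>^{-1}$, it follows that
\begin{equation}\label{pot}
\int|u|^{p+1}dv\les M^{p+1},
\end{equation}
and that
$$|\Box w|\le CM^p\<x\>^{-p}+F,\qquad\int_{A_R}F(t,x)\,dx\les(M_1+M^p)R^{-1-\eta}.$$
Here $F\ge0$ includes the commutator terms, which are supported in $B_4$.

We now estimate $S_\la w$ by Duhamel's formula. A free wave with $H^3\times H^2$ data supported in $B_1+x_0$ is $O(\<x-x_0\>^{-1})$. By a partition of unity, the free part of $w$ is $O(\ep\<x\>^{-1})$. Since $p>3$, the Newtonian potential of $\<x\>^{-p}$ is $O(\<x\>^{-1})$.

It remains to treat $F$. The kernel of $S_\la\sin(s|D|)/|D|$ is bounded by
$$C\la\,(s+\la^{-1})^{-1}\,\mathbf 1_{||x-x'|-s|\le1/\la}.$$
For $x'\in A_R$ with $R\le|x|/10$, only an interval of times $s\simeq|x|$ of length $O(R)$ contributes. For larger $R$, only times $s\les R$ contribute. So the contribution of $F$ is at most $C(M_1+M^p)$ times
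$$\sum_{R\le|x|/10}\frac{\la R^{-\eta}}{|x|}+\sum_{R>|x|/10}\la\log(2+\la R)R^{-1-\eta}\les\frac{\la^{1+\sigma}}{\<x\>},$$
where $R\ge1$ is dyadic. Hence $M_2\les\ep+M_1+M^p$. Together with \eqref{en} and \eqref{pot}, this gives $M\les\ep+M^2$, and the claim follows by continuity.

By the claim, $u[t]$ is $O(\ep)$ in $H^1\times L^2$ on every unit ball. For $p\le5$, the local Strichartz estimates \cite{Tat} give local well-posedness for small $H^1\times L^2$ data, with persistence of $H^2\times H^1$ regularity; see \cite{Sog}. By finite speed of propagation, $u$ is bounded on bounded time intervals. Thus $T_*=\infty$. \qed

\section{Trapped rotating waves}\label{sec3}

From now on $2<p<3$, so that $1<\al<2$.

\subsection{Changing the metric}
The following lemma removes an error of mean zero by a change of the metric.

\begin{lem}\label{metric}
Let $\gm$ be a metric with volume form $dv$. Let $\Omega\subset\R^3$ be open and connected, and let $\mathcal K\subset\Omega$ be compact.
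\begin{enumerate}
\item There are a compact set $\mathcal K'\subset\Omega$ and a linear operator $\mathcal B$ with the following property. If $f$ is smooth, supported in $\mathcal K$, and $\int f\,dv=0$, then $\mathcal Bf$ is a vector field supported in $\mathcal K'$ with
$$\operatorname{div}_{dv}\mathcal Bf=f,\qquad\|\mathcal Bf\|_{C^j}\le C_j\|f\|_{C^{j+1}}.$$
\item Let $h$ be smooth with $dh\ne0$ on $\mathcal K'$, and let $W$ be a small vector field supported in $\mathcal K'$. Then there is a metric $\gm_W$ with volume form $dv$ such that
$$\Delta_{\gm_W}h=\Delta_\gm h+\operatorname{div}_{dv}W .$$
It is a smooth pointwise function of $(\gm,dh,W)$, and it equals $\gm$ where $W=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) is the Poincar\'e lemma with compact supports; one may use Bogovski\u\i's operator \cite{Bog}. For (2), let $Y=\nabla h+W$ and define
$$\gm_W^{-1}=\frac{Y\otimes Y}{dh(Y)}+\Big(\frac{|dh|^2}{dh(Y)}\Big)^{1/2}\Big(\gm^{-1}-\frac{\nabla h\otimes\nabla h}{|dh|^2}\Big).$$
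This tensor is positive definite and maps $dh$ to $Y$. In a $\gm$-orthonormal frame whose first vector is parallel to $\nabla h$, its determinant is $1$.
\end{proof}

\subsection{The limiting metric}
Let $\mathcal T$ be half of the round $\mathbb S^3$, that is, the solid torus with metric
\begin{equation}\label{round}
d\rho^2+\sin^2\!\rho\,d\theta^2+\cos^2\!\rho\,d\phi^2,\qquad0\le\rho\le\pi/4,\quad\theta,\phi\in\R/2\pi\mathbb Z .
\end{equation}

\begin{lem}\label{base}
There are a metric $\gm_\infty$ on $\R^3$, an isometric copy of $\mathcal T$ in $B_1$, and a positive $\gm_\infty$-harmonic function $H$ on $\R^3\setminus\{\rho=0\}$, such that:
\begin{enumerate}
\item $\gm_\infty=\gm_0$ and $H=1/r$ for $r\ge1$;
\item $H=\mathrm{const}-\pi^{-1}\log\tan\rho$ on $\mathcal T$;
\item $\pa\mathcal T$ is joined to $\pa B_1$ by a path in $\overline{B_1\setminus\mathcal T}$ on which $dH\ne0$.
\end{enumerate}
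\end{lem}

\begin{proof}
Start with the potential of a circle of small radius $\sigma$,
$$H_0(x)=\frac1{2\pi}\int_0^{2\pi}\frac{ds}{|x-(\sigma\cos s,\sigma\sin s,0)|}.$$
Let $H=H_0$ for $r\le1/2$ and $H=1/r$ for $r\ge3/4$, with a fixed cutoff in between. On the transition annulus, $\Delta H=O(\sigma^2)$ in every $C^j$. Its integral there is zero, because both functions have flux $4\pi$. By Lemma \ref{metric}, a change of $\gm_0$ inside $\{1/4<r<1\}$ makes $H$ harmonic off the circle. Note that $dH\ne0$ where $r\ge1/4$ or $x_3>0$.

At small distance $d$ from the circle, $\pa_dH\sim-1/(\pi\sigma d)$. So for large $c$, the set $\{H\ge c\}$ is a solid torus of revolution without critical points of $H$. On the collar $\{c\le H\le c+1\}$, let $\phi$ be the angle of rotation, and let $\theta$ be a meridional angle which is constant on gradient lines. The metric takes the form
$$|dH|^{-2}dH^2+f_1^2\,d\theta^2+f_2^2\,d\phi^2 .$$
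Harmonicity means that $f_1f_2|dH|$ does not depend on $H$. We reparametrize $\theta$ to make it constant, and the constant is $1/\pi$ because the flux is $4\pi$. The metric is then
$$(\pi f_1f_2)^2dH^2+f_1^2\,d\theta^2+f_2^2\,d\phi^2 .$$
The function $H$ is harmonic for every metric of this form, whatever the positive functions $f_1,f_2$ are.

Define $\rho$ by $H=c+1-\pi^{-1}\log\tan\rho$. Keep $f_1,f_2$ unchanged near $H=c$, and deform them to $\sin\rho,\cos\rho$ near $H=c+1$. There the metric is \eqref{round}, so we may replace the solid torus $\{H\ge c+1\}$ by $\mathcal T$. For (3), cross the collar to a highest point of $\{H=c\}$, and then move vertically upward.
\end{proof}

In the rest of the paper, $dv$ is the volume form of $\gm_\infty$.

\subsection{Rotating waves}
For $\ell>0$, the metric
$$\gm^\ell=\ell^2(d\rho^2+\sin^2\!\rho\,d\theta^2)+\ell^{-4}\cos^2\!\rho\,d\phi^2$$
on $\mathcal T$ has volume form $dv$.

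\begin{prop}\label{rotating}
There is $C_0$ such that the following holds for every sufficiently large $\gamma$ and all integers $N\ge N_0(\gamma)$. There are $\ell=1+O(N^{-1})$ and a function $u^\rot$ of $\rho$ and $\phi-\varpi t$, for some constant $\varpi$, such that:
\begin{enumerate}
\item $(\pa_t^2-\Delta_{\gm^\ell})u^\rot=|u^\rot|^p$ for $\rho\le0.6$, and $\|u^\rot[t]\|_{H^3\times H^2(\mathcal T)}\le N^{C_0-\gamma}$;
\item the constant $Q:=\frac1{4\pi}\int_{\rho\le0.4}|u^\rot|^pdv$ satisfies $Q\simeq N^{-\gamma p-1}$;
\item on $0.4\le\rho\le0.7$ we have $u^\rot/Q=H+h_1(\rho)+h_2(t,x)$, where all derivatives of $h_1$ are $O(N^{-1})$ and all derivatives of $h_2$ are $O(N^{-\infty})$, including those of order zero.
\end{enumerate}
\end{prop}

\begin{proof}
In this proof, the exponents $C$ in $N^C$ do not depend on $\gamma$. For $\tau\in[-1,1]$ set
$$\nu=\frac{2N}{2N+1},\qquad\mu=N\nu+\frac\tau2,\qquad\omega=\mu+\nu,\qquad\ell=(\mu/N)^{1/3}.$$
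Fix a cutoff $0\le\chi(\rho)\le1$, equal to $1$ for $\rho\le0.6$ and supported in $\rho<0.7$. We look for
$$u^\rot=\ell^{-\al}U(\rho,\psi),\qquad\psi=N\phi-\omega t/\ell,$$
with $U$ even and $2\pi$-periodic in $\psi$. The equation in (1) follows from
\begin{equation}\label{LU}
\mathcal LU:=P_0U-\Big(\frac{\mu^2}{\cos^2\rho}-\omega^2\Big)\pa_\psi^2U=\chi|U|^p,
\end{equation}
where $P_m=-\pa_\rho^2-(\cot\rho-\tan\rho)\pa_\rho+m^2/\cos^2\rho$.

\smallskip
\emph{Step 1: the spectrum.}
For $m>0$, consider $P_m$ on $L^2((0,\pi/2),\sin\rho\cos\rho\,d\rho)$. It has the complete system of eigenfunctions $\cos^m\!\rho\,P_k^{(0,m)}(\cos2\rho)$, $k\ge0$, given by Jacobi polynomials. The eigenvalues are $(m+2k+1)^2-1$. On multiples of $\cos j\psi$ with $j\ge1$, we have $\mathcal L=P_{j\mu}-j^2\omega^2$. Since $2\mu+\nu=2N+\tau$, the eigenvalues of $\mathcal L$ are
$$e_{jk}=(2k+1-j\nu)\big(2k+1+j(2N+\tau)\big)-1 .$$
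The first factor is an \emph{odd} integer divided by $2N+1$. Hence, for $j\ge2$ and $N\ge4$,
$$|e_{jk}|\ge\frac{j(2N-1)}{2N+1}-1\ge\frac j4 .$$
Also $e_{1k}\ge1$ for $k\ge1$. The only small eigenvalue is
$$e_{10}=\frac\tau{2N+1},\qquad\text{with eigenfunction }\ \Phi=\cos^\mu\!\rho\,\cos\psi .$$

\smallskip
\emph{Step 2: a right inverse.}
Regard $\rho$ as the radial variable of a disc. Let $\HH^s$ consist of the functions in $H^s(\{\rho\le\pi/4\}\times\mathbb S^1_\psi)$ that are radial and even in $\psi$. The underlying manifold has dimension three, so $\HH^2\subset L^\infty$. A bar will denote the mean in $\psi$.

Given $F=\sum F_j\cos j\psi$, let $\Pi(F)\Phi$ be the orthogonal projection of $\chi F$ onto $\Phi$. We define $\mathcal GF=\sum V_j\cos j\psi$ as follows. On the modes $j\ge1$ we apply the spectral inverse of $\mathcal L$ to $\chi F-\Pi(F)\Phi$. For $j=0$ we put
\begin{equation}\label{zero}
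V_0(\rho)=\pi\int_0^{\pi/4}H(\max(\rho,\rho'))\,(\chi\overline F)(\rho')\sin\rho'\cos\rho'\,d\rho' .
\end{equation}
Then $\mathcal{LG}F=\chi F-\Pi(F)\Phi$, and $\|V_j\|_{L^2}\les\<j\>^{-1}\|F_j\|_{L^2}$ by Step 1.

On the disc $\rho\le1$, the operator $P_{j\mu}-j^2\omega^2$ is the fixed elliptic operator $P_0$ plus a smooth potential of size $j^2N^2$. Interior elliptic estimates and interpolation give, on $\rho\le\pi/4$,
\begin{gather*}
\|V_j\|_{H^1}\le N^C\|F_j\|_{L^2},\qquad\|V_j\|_{H^2}\le N^C\<j\>\|F_j\|_{L^2},\\
\|V_j\|_{H^3}\le N^C\big(\|F_j\|_{H^1}+\<j\>^2\|F_j\|_{L^2}\big).
\end{gather*}
Therefore
\begin{equation}\label{G}
\|\mathcal GF\|_{\HH^{s+1}}\le N^C\|F\|_{\HH^s},\qquad s=1,2 .
\end{equation}
For fixed $F\in\HH^1$, the function $\mathcal GF\in\HH^2$ is continuous in $\tau$. Indeed, each $V_j$ is continuous in $\tau$, by the explicit eigenbasis and the elliptic estimate, and the tails of the series are uniformly small.

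\smallskip
\emph{Step 3: the nonlinear equation.}
Let $a=N^{-\gamma}$. We have $\||U|^p\|_{\HH^2}\les\|U\|_{\HH^2}^p$ and
$$\big\||U|^p-|U'|^p\big\|_{\HH^1}\les\big(\|U\|_{\HH^2}+\|U'\|_{\HH^2}\big)^{p-1}\|U-U'\|_{\HH^2}.$$
For large $\gamma$, the map $U\mapsto a\Phi+\mathcal G|U|^p$ is therefore a contraction on the ball $\|U-a\Phi\|_{\HH^2}\le a$, uniformly in $\tau$. Its fixed point depends continuously on $\tau$. By \eqref{G} it satisfies
$$\|U-a\Phi\|_{\HH^3}+|\Pi(|U|^p)|\le N^Ca^p,$$
and
$$\mathcal LU=\chi|U|^p+\Big(\frac{a\tau}{2N+1}-\Pi(|U|^p)\Big)\Phi .$$
The last bracket has opposite signs at $\tau=\pm1$. We fix $\tau$ at which it vanishes. This proves \eqref{LU} and (1). Since $\int\cos^{p\mu}\!\rho\,\sin\rho\cos\rho\,d\rho\simeq N^{-1}$, we also get
$$q:=\pi\int_0^{\pi/4}\chi\,\overline{|U|^p}\sin\rho\cos\rho\,d\rho\simeq a^p/N .$$

\smallskip
\emph{Step 4: the wave away from the geodesic.}
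Let $\tilde U=U-\overline U$. For $\rho\ge0.1$ and large $N$, we have $\mu^2/\cos^2\rho-\omega^2\ge N^2/200$. Put $\varphi=\frac N{20}\min((\rho-0.1)_+,0.1)$, and pair \eqref{LU} with $e^{2\varphi}\tilde U$ on $0<\rho<\pi/2$. As $U$ is small on the support of $\chi$,
$$\int\chi|U|^p\tilde U\,d\psi=\int\chi\big(|U|^p-|\overline U|^p\big)\tilde U\,d\psi\le\int\tilde U^2d\psi .$$
We obtain
$$\iint e^{2\varphi}\Big[\Big(\frac{\mu^2}{\cos^2\rho}-\omega^2\Big)\tilde U_\psi^2-(\varphi'^2+1)\tilde U^2\Big]\sin\rho\cos\rho\,d\rho\,d\psi\le0 .$$
The region $\rho\le0.1$ contributes at least $-1$, and $\int\tilde U^2d\psi\le\int\tilde U_\psi^2d\psi$. Hence $\|\tilde U\|_{L^2(\rho\ge0.2)}\les e^{-N/200}$. Interpolation with $\HH^2$ gives $\tilde U=O(N^{-\infty})$ uniformly on $0.2\le\rho\le\pi/4$.

On this set $\overline U\simeq q$ by \eqref{zero}, so $U/q\simeq1$. In the variables $(\rho,\psi/N)$, the equation $\mathcal L(U/q)=\chi q^{p-1}(U/q)^p$ is uniformly elliptic there, with uniformly smooth coefficients and nonlinearity. So $U/q$ is bounded in every $C^j$ on $0.25\le\rho\le0.75$. By interpolation, all derivatives of $\tilde U$ are $O(N^{-\infty})$ there. By \eqref{zero},
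$$\overline U-qH=\pi\int_\rho^{\pi/4}\big(H(\rho')-H(\rho)\big)\chi\,\overline{|U|^p}\sin\rho'\cos\rho'\,d\rho'=O(q^p)$$
in every $C^j$ on the same set. Finally, $Q=\ell^{-\al p}(q+O(q^p))$. This proves (2) and (3).
\end{proof}

\section{Long time solutions with a Coulomb tail}\label{sec4}

Let $Q$ be as in Proposition \ref{rotating}, and let $\Sigma=B_3\setminus\{\rho\le0.4\}$. All implied constants are independent of $N$.

\subsection{The far field}
Fix a smooth function $\vartheta(r)\ge0$, with $\vartheta=0$ for $r\le1$ and $\vartheta=1$ for $r\ge2$, such that
\begin{equation}\label{theta}
\int_{B_3}\vartheta\,r^{-p}dx=\int_\Sigma H^pdv .
\end{equation}
Fix also a smooth nondecreasing function $\zeta$, with $\zeta(t)=e^t$ for $t\le-1$ and $\zeta(t)=1$ for $t\ge1$. Consider the equation
\begin{equation}\label{y}
y=y_0+z,\qquad y_0=\frac{Q\,\zeta(t-r)}r,\qquad z=E(\vartheta y^p)
\end{equation}
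on $\R\times\R^3$. Let $y\in(0,\infty]$ be its minimal solution, that is, the increasing limit of the iterates starting from $y_0$.

For radial $F$,
\begin{equation}\label{rad}
\begin{aligned}
rEF(t,r)&=\frac12\int_0^\infty\!\!\int_{|r-s|}^{r+s}r'F(t-s,r')\,dr'ds\\
&=\frac14\int_{-\infty}^{t-r}\!\int_{t-r}^{t+r}r'F\,d\eta\,d\xi,
\end{aligned}
\end{equation}
where $\xi=t'-r'$ and $\eta=t'+r'$. By induction on the iterates,
\begin{equation}\label{mono}
ry\ \text{ is nondecreasing in $t$, and also along outgoing rays.}
\end{equation}
Since $p>2$, we have $\int_{t-r}^{t+r}\vartheta r'^{1-p}d\eta\les\min(r,1)$. Another induction gives, for small $Q$,
\begin{equation}\label{front}
z\les Q^p\zeta(t-r)\<r\>^{-1}\qquad\text{for }t-r\le10 .
\end{equation}
The set $\{t-r\ge10,\ t\le T\}$ is compact. So, by the usual local theory, $z$ is finite and continuous until its supremum tends to infinity.

Let $K\ge1$ be a large constant, to be fixed in Section \ref{sec5} independently of $N$. Let $t_1$ be the first time at which
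$$\text{(A)}\quad\max_xz=Q^2\qquad\text{or}\qquad\text{(B)}\quad\max_xr^\al y=K .$$
We have $r^\al y_0=Qr^{\al-1}$ at $r=t-1$. With \eqref{front}, this gives
\begin{equation}\label{t1}
10<t_1\les Q^{-\frac{p-1}{3-p}} .
\end{equation}
In particular, $t_1$ is at most a power of $N$. Put $L=Q^{-(p-1)}$, so that $L^{-\al}=Q^2$.

\begin{lem}\label{far}
For $t\le t_1$, $r>0$ and $|\be|\ge1$,
$$|\pa_{t,r}^\be(rz)|\les Q^2\zeta(t-r),\qquad\int_{-\infty}^{t_1}|\pa_{t,r}^\be\pa_t(rz)|\,dt\les Q^2 .$$
Moreover, $rz=\OO(Q^2)$ as a function of $(t,r)\in[5,t_1]\times[0,3]$.
\end{lem}

\begin{proof}
Let $\bar y=Q/r+(L+r)^{-\al}$. By \eqref{front} and the definition of $t_1$,
\begin{equation}\label{ybar}
y\les\zeta(t-r)\,\bar y(r),\qquad\sup_{r\ge1}r\bar y^p+\int_1^\infty r\bar y^p\,dr\les Q^2 .
\end{equation}
Put $f=\vartheta ry^p$. By \eqref{rad}, both $\pa_t^{j+1}(rz)$ and $\pa_t^j\pa_r(rz)$ are bounded by
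\begin{equation}\label{char}
\int_0^\infty\Big(|\pa_t^jf|(t-s,r+s)+|\pa_t^jf|(t-s,|r-s|)\Big)ds .
\end{equation}
On these paths $t'-r'\le t-r$, and each radius occurs at most three times. Further derivatives in $r$ are given by the equation
\begin{equation}\label{1d}
\pa_r^2(rz)=\pa_t^2(rz)-f .
\end{equation}

We argue by induction on $j\ge0$. Assume both estimates for $1\le|\be|\le j$. Then for $|\be|\le j$,
$$|\pa^\be(ry)|\les ry,\qquad\int_{-\infty}^{t_1}|\pa^\be\pa_t(ry)|\,dt\les r\bar y .$$
For $\be=0$, the second bound follows from \eqref{mono}. Since $y>0$, the chain rule gives, for $|\be|\le j$,
$$|\pa^\be f|\les\zeta(t-r)\,r\bar y^p\,\mathbf 1_{r\ge1},\qquad\int_{-\infty}^{t_1}|\pa^\be\pa_tf|\,dt\les r\bar y^p\,\mathbf 1_{r\ge1}.$$
Now \eqref{ybar}, \eqref{char} and \eqref{1d} give both estimates for $|\be|=j+1$.

The last assertion follows, since also $\int_{-\infty}^{t_1}|\pa_tz|\,dt=z(t_1)\le Q^2$.
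\end{proof}

\subsection{Joining the rotating wave to the far field}

\begin{prop}\label{join}
For large $N$ there is a metric $\gm_N(t)$ satisfying \eqref{g1}, with
$$\gm_N-\gm_\infty=\OO(N^{-1}),\qquad\gm_N(t)=\gm_\infty\ \text{ for }t\notin(5,t_1),$$
and there is a solution $u$ of $(\pa_t^2-\Delta_{\gm_N})u=|u|^p$ on $[6,t_1-1]\times\R^3$, such that
$$u=y\ \text{ for }r\ge2,\qquad\|u[6]\|_X\les N^{C_0-\gamma}.$$
\end{prop}

\begin{proof}
We work on the time interval $[5,t_1]$. There $y_0=Q/r$ for $r\le3$.

Let $\tilde\gm$ be the static metric obtained from $\gm_\infty$ as follows. On $\mathcal T$ we use the formula for $\gm^\ell$, with $\ell$ replaced by a function of $\rho$ that equals $\ell$ for $\rho\le0.6$ and $1$ for $\rho\ge0.7$. Its volume form is $dv$, and $\tilde\gm-\gm_\infty=\OO(N^{-1})$.

By the contraction principle and Schauder estimates, the problem
$$-\Delta_{\gm_\infty}w=Q^{p-1}(H+w)^p\ \text{ in }\Sigma,\qquad w|_{\pa\Sigma}=0,$$
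has a solution which is $O(Q^{p-1})$ in every $C^j$.

Let $\chi_1(\rho)$ equal $1$ for $\rho\le0.5$ and vanish outside $\{\rho<0.6\}$. Let $\chi_2(r)$ vanish for $r\le1$ and equal $1$ for $r\ge2$. Choose radial functions $b_1,b_2\in C_0^\infty(1<r<2)$ with
$$\int b_1\,dx=1,\qquad\int b_2\,dx=0,\qquad\int r^{1-p}b_2\,dx=1 .$$
Define
$$u=\chi_1u^\rot+Q(1-\chi_1-\chi_2)(H+w)+\chi_2y+Q\big(c_1(t)b_1+c_2(t)b_2\big),$$
where $c_1$ and $c_2$ are determined by
\begin{equation}\label{c12}
Qc_1=\int(1-\chi_2)z\,dx,\qquad\int_\Sigma|u|^pdv=\int_{B_3}\vartheta y^pdx .
\end{equation}

By Lemma \ref{far}, $c_1=\OO(Q)$. By \eqref{t1}, the term $h_2$ in Proposition \ref{rotating} is $\OO(N^{-1})$. So for $c_2=0$ we have $u/Q=H+\OO(N^{-1})$ on $\Sigma$. Divide the second equation of \eqref{c12} by $Q^p$. By \eqref{theta}, its two sides then differ by $\OO(N^{-1})$ at $c_2=0$, and the derivative of the left side in $c_2$ is close to $p$. The implicit function theorem gives a solution $c_2$, and differentiating the equation in $t$ shows that $c_2=\OO(N^{-1})$. Thus
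\begin{equation}\label{uH}
u/Q=H+\OO(N^{-1})\quad\text{on }[5,t_1]\times\Sigma .
\end{equation}

Consider the error $\mathcal R=\pa_t^2u-\Delta_{\tilde\gm}u-|u|^p$. Each of the three pieces of $u$ solves the equation in its own region. So $\mathcal R$ is supported in
$$\mathcal K=\{0.5\le\rho\le0.7\}\cup\{1\le r\le2\},$$
and $\mathcal R/Q=\OO(N^{-1})$ by \eqref{uH}.

We check that $\mathcal R$ has mean zero. Since $\Box z=\vartheta y^p$,
$$-\int_{r=3}\pa_ry=4\pi Q+\int_{B_3}\vartheta y^pdx-\frac{d^2}{dt^2}\int_{B_3}z\,dx .$$
Also $\int_{\rho\le0.4}|u|^pdv=4\pi Q$. The divergence theorem therefore gives
$$\int\mathcal R\,dv=\frac{d^2}{dt^2}\Big(\int_{B_3}u\,dv-\int_{B_3}z\,dx\Big)+\int_{B_3}\vartheta y^pdx-\int_\Sigma|u|^pdv .$$
The integral $\int\chi_1u^\rot dv$ does not depend on $t$. By the first condition in \eqref{c12}, the bracket is constant. By the second condition, the last two terms cancel.

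By Lemma \ref{base}, $\mathcal K$ lies in a single component $\Omega$ of $\{x\in\Sigma:dH\ne0\}$. At each time, apply Lemma \ref{metric} to $\tilde\gm$, with $h=u/Q$ and $W=\mathcal B(\mathcal R/Q)$. This is allowed by \eqref{uH}. Since $\mathcal B$ is linear and independent of $t$ and $N$, we have $W=\OO(N^{-1})$. We obtain a metric $\hat\gm=\gm_\infty+\OO(N^{-1})$ satisfying \eqref{g1}, for which
$$\pa_t^2u-\Delta_{\hat\gm}u=|u|^p .$$

Finally, let $\chi_0(t)$ equal $1$ on $[6,t_1-1]$ and be supported in $(5,t_1)$, with fixed profiles at the two ends. Let $\gm_N$ be the conformal multiple of $\gm_\infty+\chi_0(\hat\gm-\gm_\infty)$ with volume form $dv$.

By \eqref{front} and Lemma \ref{far}, $|\pa^\be y(6,x)|\les Qe^{-r}$ for $r\ge1$. With \eqref{uH} and Proposition \ref{rotating}, this gives the bound for $u[6]$.
\end{proof}

\section{Finite time blow up of \eqref{nlw} with $2<p<3$}\label{sec5}

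\subsection{Test functions}
Let $J$ be an open interval. We call $V\in L^p_{loc}(J\times\R^3)$ a \emph{supersolution} if
$$\iint V(\pa_t^2-\Delta_\gm)\psi\,dv\,dt\ge\iint|V|^p\psi\,dv\,dt\qquad\text{for all }0\le\psi\in C_0^\infty(J\times\R^3).$$
For a fixed metric, weak $L^p_{loc}$ limits of supersolutions are supersolutions.

\begin{lem}\label{test}
For a fixed metric, the supersolutions are uniformly bounded in $L^p$ on each compact subset of $J\times\R^3$. Moreover, let $R\ge3$ and $[t_0-2R,t_0+2R]\subset J$, and suppose that $x_0=0$ or $|x_0|\ge2R+3$. Then
\begin{equation}\label{apriori}
\int_{|t-t_0|\le R}\int_{|x-x_0|\le R}|V|^p\,dv\,dt\le C_1R^{4-\al p},
\end{equation}
where $C_1$ depends only on $p$ and $dv$.
\end{lem}

\begin{proof}
Take $\psi=\varphi^4$, with a cutoff $0\le\varphi\le1$. By H\"older's inequality,
$$\iint|V|^p\psi\le\iint\big|(\pa_t^2-\Delta_\gm)\psi\big|^{p'}\psi^{-p'/p}.$$
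The right side is finite, since $|(\pa_t^2-\Delta_\gm)\psi|\les\varphi^2\le\psi^{1/p}$. For \eqref{apriori}, take $\varphi$ to be a product of cutoffs in $t$ and $x$ at scale $R$. It is independent of $x$ on $B_3$, so $\Delta_\gm\psi=\Delta\psi$, and the right side is $O(R^{4-2p'})$.
\end{proof}

We also use the following consequence of the positivity of $E$. Let $D$ be an open set which contains the backward solid light cone of each of its points. Then, for distributions $f$ on $D$,
\begin{equation}\label{pos}
\Box f\ge0\ \text{ and }\ f=0\text{ for }t<t_0\quad\Longrightarrow\quad f\ge0 .
\end{equation}

\subsection{Nonexistence of a continuation}

\begin{prop}\label{nocont}
If $K$ is large enough, then for all large $N$ there is no supersolution $V$ for $\gm_N$ on $(6,10t_1)$ which equals the solution $u$ of Proposition \ref{join} for $t<t_1-1$.
\end{prop}

\begin{proof}
Suppose that such a $V$ exists for a sequence $N\to\infty$. We may assume that the same alternative, (A) or (B), occurs at $t_1$ along the whole sequence.

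\smallskip
\emph{Case} (B). Let $r_1^\al y(t_1,r_1)=K$. Since $1\le K\le Qr_1^{\al-1}+Q^2r_1^\al$, we have $r_1\to\infty$. By \eqref{front}, $r_1\le2t_1$.

Let $D=\{t-r<t_1-5,\ t<10t_1\}$. On $D$, define $\tilde V=y$ for $t<t_1-1$, and $\tilde V=V$ otherwise. At points of $D$ with $t>t_1-2$ we have $r>3$, so there the metric is flat and $\tilde V=V$. By \eqref{pos},
$$\tilde V\ge y_0+E(\vartheta|\tilde V|^p)\quad\text{in }D .$$
Hence $\tilde V$ dominates every iterate of \eqref{y}, and so $\tilde V\ge y$ almost everywhere in $D$.

Take $R=r_1/10$, $t_0=t_1+3r_1/2$ and $|x_0|=2r_1$. On the domain of integration in \eqref{apriori},
$$r_1\le r\le3r_1,\qquad t_1-r_1\le t-r\le t_1-0.3\,r_1 .$$
This domain lies in $D$, and \eqref{mono} gives $V\ge y\ge Kr_1^{-\al}/3$ on it. So \eqref{apriori} bounds $K$ in terms of $C_1$ and $p$. We fix $K$ larger than this bound, and case (B) is excluded.

\smallskip
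\emph{Case} (A). For any function $f$, put $f_N(t,x)=L^\al f(t_1+Lt,Lx)$.

\emph{The limit of the far field.} For $t\le0$,
$$0\le z_N\le\min(1,Kr^{-\al}),\qquad\max_xz_N(0,x)=1,\qquad(y_0)_N\le Q^{p-2}/r .$$
By Lemma \ref{far}, the functions $rz_N$ are uniformly Lipschitz. Along a subsequence, $z_N\to Z$ locally uniformly in $\{t\le0,\ r>0\}$.

We have $z_N=E(\vartheta(Lr)y_N^p)$. For every $\sigma>0$,
$$|\vartheta(Lr)y_N^p-z_N^p|\le C\,\mathbf 1_{r\le2/L}+\sigma z_N^p+C_\sigma\mathbf 1_{r\ge1/L}\,(Q^{p-2}/r)^p .$$
The function $\min(1,Kr^{-\al})^p$ has a bounded Newtonian potential, because $\al p>2$. The potential of $\mathbf 1_{r\ge1/L}(Q^{p-2}/r)^p$ is $O(Q^{p-2})$. So $z_N-E(z_N^p)\to0$ uniformly.

The same majorant shows that very small and very large $r$ contribute uniformly little to $E(z_N^p)$. Hence $E(z_N^p)\to E(Z^p)$ locally uniformly, including at $r=0$. Therefore $Z$ is continuous, bounded and nondecreasing in $t$, and
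\begin{equation}\label{Z}
Z=E(Z^p)\ \text{ for }t\le0,\qquad\max_xZ(0,x)=1 .
\end{equation}

By Gronwall's inequality, two bounded nonnegative solutions of this integral equation coincide if they agree for $t\le-h$, for some $h>0$. It follows that $t_1/L\to\infty$. Otherwise \eqref{front} would give $Z=0$ for very negative $t$, and then $Z\equiv0$.

\emph{The limit of the supersolutions.} Since $t_1/L\to\infty$, the domains of the $V_N$ exhaust $\R^{1+3}$. The bound \eqref{apriori} is invariant under the rescaling. So a subsequence of $V_N$ converges weakly in $L^p_{loc}$ to a function $V_\infty$, with $V_\infty=Z$ for $t<0$ and
\begin{equation}\label{growth}
\int_{|t|\le R}\int_{B_R}|V_\infty|^p\,dx\,dt\les R^{2-\al}\qquad\text{for all }R>0 .
\end{equation}

The rescaled metrics are flat outside $B_{3/L}$, and their volume densities are bounded. Hence $\iint V_\infty\Box\psi\ge\iint|V_\infty|^p\psi$ for every test function $\psi\ge0$ which is independent of $x$ near $x=0$. For a general $\psi\ge0$, take a cutoff $0\le\chi\le1$ equal to $1$ near $0$, and use
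$$\psi_\sigma=\psi+\chi(x/\sigma)\big(\psi(t,0)-\psi\big)\ge0 .$$
Since $\|\Box(\psi_\sigma-\psi)\|_{L^{p'}}\les\sigma^{3/p'-1}\to0$, we get $\Box V_\infty\ge|V_\infty|^p$ on all of $\R^{1+3}$. By \eqref{Z} and \eqref{pos},
$$V_\infty\ge E(|V_\infty|^p)\ge0 .$$

\emph{The contradiction.} Fix $h>0$. On $t\le0$, define $Z_0=Z\mathbf 1_{t<-h}$ and $Z_{i+1}=E(Z_i^p)$. This sequence is increasing and bounded by $Z$. By the uniqueness noted above, it converges to $Z$.

Since $Z$ is nondecreasing in $t$, we have $V_\infty(\cdot+h)\ge Z_0$. By induction, $V_\infty(\cdot+h)\ge Z_i$ for all $i$. Thus
$$V_\infty(t+h,x)\ge Z(t,x)\quad\text{for almost every }(t,x)\text{ with }t\le0 .$$
Taking $h=1,2,\dots$, we see that the left side of \eqref{growth} is at least $cR$ for large $R$, with $c>0$. This is impossible, because $p<3$ means $2-\al<1$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Fix a large $\gamma$. We choose integers $N_k$ and times $s_k$ inductively, with $s_1=0$, and set
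$$s_{k+1}=s_k+10\,t_1(N_k),\qquad\gm(t)=\gm_{N_k}(t-s_k)\ \text{ for }s_k\le t\le s_{k+1}.$$
This metric is smooth and satisfies \eqref{g1}.

Given $s_k$, we require $N_k\ge\max(s_k,2^kN_*)$, where $N_*$ is a large constant. By Proposition \ref{join}, the integral in \eqref{g2} is then at most $C_\be\sum N_k^{-1}\le C_\be/N_*$. By \eqref{t1},
\begin{equation}\label{sk}
s_{k+1}\les N_k^{(\gamma p+1)\frac{p-1}{3-p}} .
\end{equation}
So $N_k^{-1}\les\<t\>^{-\kappa}$ on $[s_k,s_{k+1}]$, for some $\kappa>0$. This proves \eqref{g2} and \eqref{small}.

Let $u^k$ be the solution of Proposition \ref{join} for $N=N_k$, translated in time by $s_k$. The time $s_k$ is fixed before $N_k$ is chosen. By Section \ref{lwp}, we may therefore also take $N_k$ so large that $u^k$ extends backward to $t=0$, with
\begin{equation}\label{data}
\|u^k[0]\|_X<N_k^{C_0+1-\gamma}.
\end{equation}

We claim that all data in some $X$-neighborhood of $u^k[0]$ have lifespan at most $s_{k+1}$. If not, there are solutions on $[0,s_{k+1}]$ whose data converge to $u^k[0]$. They converge uniformly to $u^k$ on $[0,s_k+t_1(N_k)-1]$. By Lemma \ref{test}, a subsequence converges weakly to a supersolution on $(s_k+6,s_{k+1})$. This contradicts Proposition \ref{nocont}.

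Since $C_0^\infty\times C_0^\infty$ is dense in $X$, the neighborhood contains smooth, compactly supported data whose norm $\ep_k$ obeys the bound in \eqref{data}. If $\gamma$ is large in terms of $p$ and $\de$, and $N_*$ is large, then \eqref{sk} and \eqref{data} give \eqref{life}. \qed

\subsection{Proof of Corollary \ref{cor}}
The metric $\gm_\infty$ does not depend on $p$. Let $(p_k)$ be a sequence in which every rational number in $(2,3)$ occurs infinitely often. Repeat the construction above, using the power $p_k$ on the $k$-th time interval. Take $N_k$ so large that the $k$-th data have norm at most $1/k$, and that this interval contributes at most $2^{-k}/N_*$ to \eqref{g2} for all $|\be|\le k$. The resulting metric is asymptotically static, and small data global existence fails for every $p_k$. Theorem \ref{global} gives the assertion for $3<p\le5$. \qed

\end{document}
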